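\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gon}{\operatorname{gon}}

\begin{document}
\title[Gonality and the spectral gap]{Gonality and the spectral gap of\\ hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H51, 11G18, 58J50}
\keywords{Gonality, modular curves, first eigenvalue, Li--Yau inequality, sum rules}

\begin{abstract}
If a hyperbolic surface of area $A$ has a meromorphic function of degree $d$, its spectral gap is at most $m=8\pi d/A$, by an inequality of Yang--Yau and Li--Yau. We prove that the gap is smaller than $m-m^2/70$ whenever $m\le 0.26$, and show by examples that a correction of order $m^2$ is the most that can be obtained. Cusps and elliptic points are allowed. As a consequence, we improve by a small amount the constant in Abramovich's lower bound for the gonality of modular curves, for all congruence subgroups.
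\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $\Gamma$ be a lattice in the group $G$ of holomorphic automorphisms of the unit disc $\DD$. Give $Y=\Gamma\backslash\DD$ the metric of curvature $-1$, and let $A$ be its area and $C$ the smooth projective curve obtained by filling in the cusps. The {\em spectral gap} $\lambda_1$ is the bottom of the spectrum of the Laplacian on the orthogonal complement of the constants in $L^2(Y)$. If $f:C\to\PP^1$ has degree $d\ge1$, then
\begin{equation}\label{LY}
\lambda_1\le m:=\frac{8\pi d}{A}.
\end{equation}
For compact surfaces this is due to P.~Yang and S.-T.~Yau \cite{YY}, following J.~Hersch \cite{H}, and was generalised by P.~Li and Yau \cite{LY}. For surfaces with cusps, see P.~Zograf \cite{Z} and D.~Abramovich \cite{Ab}.

Abramovich deduced that the modular curve defined by a congruence subgroup of index $D$ in $\mathrm{PSL}_2({\mathbb Z})$ has gonality at least $\lambda_1D/24$. With the estimate $\lambda_1\ge975/4096$ of H.~Kim and P.~Sarnak \cite[Appendix 2]{K}, this gives
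\begin{equation}\label{old}
\gon(C)\ge\frac{325}{2^{15}}D=\frac{D}{100.82\ldots}.
\end{equation}
Selberg's value $\lambda_1=\frac14$ gives $D/96$. Since a surface with cusps always has $\lambda_1\le\frac14$, no better bound can come from \eqref{LY}.

This raises the question of whether \eqref{LY} itself can be improved for hyperbolic metrics, and by how much. Its proof works for every conformal metric and makes no use of the curvature. The refinements of A.~Ros \cite{R} and of M.~Karpukhin and D.~Vinokurov \cite{KV} also concern arbitrary metrics; they use maps to projective spaces of higher dimension and do not change \eqref{LY} for a pencil. In this paper we find the exact order of the possible improvement.

Our method comes from the bootstrap bounds of P.~Kravchuk, D.~Maz\'a\v c and S.~Pal \cite{KMP} and J.~Bonifacio \cite{B}. They expand integrals of products of four holomorphic automorphic forms in different ways, and combine the resulting identities so that positivity bounds $\lambda_1$. Harmonic spinors are treated in this way in \cite{GPSX}. We apply their idea to the two sections which define $f$, regarded as automorphic forms of the small real weight $m/2$.

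These forms are constructed in section \ref{forms}. They determine two spectral measures, and in section \ref{rules} we express the moments of one in terms of those of the other (Proposition \ref{moments}). In section \ref{main}, we use the first five moments to prove our main result.

\medskip
\noindent{\bf Theorem \ref{thm1}.} {\em Let $f:C\to\PP^1$ have degree $d\ge1$ and put $m=8\pi d/A$.
\begin{itemize}
\item[(i)] If $m\le0.26$, then $\lambda_1<m-m^2/70$.
\item[(ii)] If $0<\lambda\le\min\{\lambda_1,\frac14\}$, then $m>\lambda+\lambda^2/70$.
\end{itemize}}
\medskip

In section \ref{modular}, we deduce that $\gon(C)>D/100.49$ for every modular curve, and that $\gon(C)>D/95.66$ when $\lambda_1=\frac14$ (Corollary \ref{cor}). The numerical gain is only about a third of one per cent, and we do not determine the best constant for modular curves. In section \ref{sharp}, however, we show that no general inequality can have a correction of larger order as $m\to0$.

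\medskip
\noindent{\bf Theorem \ref{thm2}.} {\em There exist a constant $c$ and cocompact lattices with $C\cong\PP^1$ and arbitrarily large area $A$ such that $\lambda_1\ge m-cm^2$, where $m=8\pi/A$.}
\medskip

All curves are defined over $\CC$, and gonality means gonality over $\CC$. The Laplacian $\Delta=-(1-|\zeta|^2)^2\partial_\zeta\partial_{\bar\zeta}$ is non-negative. Inner products on $Y$ and integrals over $\Gamma\backslash G$ are taken with respect to the invariant probability measures. Vectors in $\CC^2$ are columns, and $^*$ denotes conjugate transpose.

\section{Pencils as automorphic forms}\label{forms}

In this section and the next, we fix $f:C\to\PP^1$ of degree $d\ge1$, write
$$\delta=\frac{4\pi d}{A}=\frac m2,$$
and suppose that $\delta<\frac12$.

\begin{proposition}\label{lift}
There is a nowhere vanishing holomorphic map $s:\DD\to\CC^2$ such that the matrix-valued function
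$$H(\zeta)=(1-|\zeta|^2)^\delta s(\zeta)s(\zeta)^*$$
has the following properties:
\begin{itemize}
\item[(i)] $H$ is $\Gamma$-invariant and square integrable on $Y$;
\item[(ii)] the mean of $H$ over $Y$ is a scalar matrix, and $\|\tr H\|=1$.
\end{itemize}
\end{proposition}

\begin{proof}
Write the pull-back by $f$ of the area form of the unit sphere as $J\,dA$. The mean of $J$ is $\delta$. We first find a smooth $\Gamma$-invariant function $\phi$ on $\DD$ with
$$\Delta\phi=\delta-J,\qquad \phi=\delta\log y+O(1)\ \mbox{ at each cusp},$$
where $y$ is the usual height in the cusp.

For this we may suppose $\Gamma$ torsion-free, since we can pass to a torsion-free normal subgroup of finite index and then average. Choose a smooth function $\phi_0$ equal to $\delta\log y$ near the cusps. Since $\Delta\log y=1$, the form $(\delta-J-\Delta\phi_0)\,dA$ extends smoothly to $C$. Its integral is zero, because the boundary terms in $\int\Delta\phi_0\,dA$ are $O(1/y)$. It therefore equals $\Delta\phi_1\,dA$ for a smooth function $\phi_1$ on $C$, and we take $\phi=\phi_0+\phi_1$.

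Now lift $f$ to a holomorphic map $s_0:\DD\to\CC^2\setminus\{0\}$. We have
$$\Delta\log\bigl((1-|\zeta|^2)^\delta|s_0|^2\bigr)=\delta-J.$$
So this logarithm differs from $\phi$ by a harmonic function on $\DD$. Multiplying $s_0$ by the exponential of a suitable holomorphic function, we obtain $s$ with $\tr H=e^\phi$. Moreover $H/\tr H$ is the orthogonal projection onto the line $f(\zeta)$, so $H$ is $\Gamma$-invariant. In a cusp, $H=O(y^\delta)$, which is square integrable since $\delta<\frac12$. This proves (i).

As $f$ is not constant, the mean of $H$ is positive definite. We obtain (ii), without affecting (i), on replacing $s$ by $Ms$ for a suitable $M\in\mathrm{GL}_2(\CC)$.
\end{proof}

We now put
$$\rho=\tr H,\qquad F=\sqrt2\,\bigl(H-\tfrac12\rho I\bigr).$$
Since $H$ has rank $1$, we have $\tr F^2=\rho^2$. Let $\sigma$ be the spectral measure of $\rho$ with respect to $\Delta$, and let $\tau$ be the sum of the spectral measures of the entries of $F$. Both are probability measures on $[0,\infty)$. By Proposition \ref{lift}(ii), $F$ has mean zero, so
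\begin{equation}\label{support}
\tau\mbox{ is supported in }[\lambda_1,\infty).
\end{equation}

For $g\in G$, let $s_g(\zeta)=g'(\zeta)^{\delta/2}s(g\zeta)$. A change of branch multiplies $s_g$ by a constant of modulus $1$. The function
$$K_g(\zeta,\eta)=(1-\zeta\eta)^\delta s_g(\zeta)s_g(\bar\eta)^*$$
is therefore well defined and holomorphic on $\DD^2$. It satisfies
\begin{equation}\label{diag}
K_g(\zeta,\bar\zeta)=H(g\zeta).
\end{equation}
A holomorphic function on $\DD^2$ is determined by its values on $\eta=\bar\zeta$, so $K_g$ depends only on $\Gamma g$.

\begin{lemma}\label{L2}
The supremum of $|K_g|$ over any compact subset of $\DD^2$ is square integrable on $\Gamma\backslash G$. All moments of $\sigma$ and $\tau$ are finite.
\end{lemma}

\begin{proof}
By the mean value inequality for the subharmonic function $|s_g|^4$, the square of this supremum is at most a constant times $\int_\Omega\rho(g\zeta)^2dA(\zeta)$, for some relatively compact disc $\Omega\subset\DD$. The integral of the latter over $\Gamma\backslash G$ is the area of $\Omega$.

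By \eqref{diag} and Cauchy's estimates, $\Delta^kH$ is now square integrable on $Y$ for every $k$. Since $Y$ is complete, the entries of $H$ lie in the domain of every power of the self-adjoint Laplacian. This gives the second assertion.
\end{proof}

\section{Sum rules}\label{rules}

Consider the functions
$$S=\int_{\Gamma\backslash G}\rho(g0)\rho(g\zeta)\,dg,\qquad
T=\int_{\Gamma\backslash G}\tr\bigl(F(g0)F(g\zeta)\bigr)\,dg$$
of $\zeta\in\DD$. They are invariant under rotations, and real analytic by Lemma \ref{L2}. We can therefore regard them as convergent power series in
$$t=-\log(1-|\zeta|^2).$$
The following is the form taken in our situation by the crossing equation of \cite{KMP}.

\begin{proposition}\label{crossing}
$T(t)=2e^{-\delta t}S(-t)-S(t)$.
\end{proposition}

\begin{proof}
By Lemma \ref{L2}, the function
$$\Phi(\zeta_1,\eta_1,\zeta_2,\eta_2)=\int_{\Gamma\backslash G}\tr K_g(\zeta_1,\eta_1)\,\tr K_g(\zeta_2,\eta_2)\,dg$$
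is holomorphic on $\DD^4$. For a M\"obius transformation $h$, put $h^\vee(\eta)=1/h(1/\eta)$. If $h\in G$, then $h^\vee(\bar\zeta)=\overline{h\zeta}$, and \eqref{diag} gives
$$K_{gh}(\zeta,\eta)=K_g(h\zeta,h^\vee\eta).$$
So $\Phi$ is invariant under $(\zeta_i,\eta_i)\mapsto(h\zeta_i,h^\vee\eta_i)$ for $h\in G$. Since $G$ is a real form of $\mathrm{PSL}_2(\CC)$, the same holds near the origin for all $h\in\mathrm{PSL}_2(\CC)$ close to the identity.

Invariance under rotations shows that $\Phi(0,0,\zeta,\eta)=\Psi(\zeta\eta)$ with $\Psi$ holomorphic. By \eqref{diag}, $S(t)=\Psi(1-e^{-t})$. Taking $h(v)=v/(1-\eta v)$ with $\eta$ small, we obtain
$$\Phi(0,\eta,\zeta,0)=\Phi\Bigl(0,0,\frac{\zeta}{1-\zeta\eta},-\eta\Bigr)
=\Psi\Bigl(\frac{-\zeta\eta}{1-\zeta\eta}\Bigr).$$
For $\eta=\bar\zeta$, this reads
\begin{equation}\label{exchange}
\int_{\Gamma\backslash G}|s_g(0)^*s_g(\zeta)|^2dg=\Psi(1-e^t)=S(-t).
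\end{equation}
On the other hand,
\begin{align*}
2e^{-\delta t}|s_g(0)^*s_g(\zeta)|^2&=2\tr\bigl(H(g0)H(g\zeta)\bigr)\\
&=\rho(g0)\rho(g\zeta)+\tr\bigl(F(g0)F(g\zeta)\bigr).
\end{align*}
The result follows on integrating and using \eqref{exchange}.
\end{proof}

\begin{proposition}\label{moments}
For $0\le k\le4$, we have
$$\int x^k(x-2\delta)\,d\tau(x)=\int U_k(x)\,d\sigma(x),$$
where
\begin{align*}
U_0={}&-3x,\\
U_1={}&x^2-2\delta x,\\
U_2={}&-3x^3+(4+16\delta)x^2-(8\delta+20\delta^2)x+4\delta^2(1+\delta),\\
U_3={}&x^4-(16+26\delta)x^3+(16+96\delta+108\delta^2)x^2\\
&-(32\delta+128\delta^2+120\delta^3)x+4\delta^2(1+\delta)(4+6\delta),\\
U_4={}&-3x^5+(40+48\delta)x^4-(160+488\delta+336\delta^2)x^3\\
&+(112+864\delta+1632\delta^2+912\delta^3)x^2\\
&-(224\delta+1088\delta^2+1632\delta^3+816\delta^4)x\\
&+4\delta^2(1+\delta)(28+60\delta+36\delta^2).
\end{align*}
\end{proposition}

\begin{proof}
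By Lemma \ref{L2}, we may differentiate under the integral sign to obtain
$$(\Delta^kS)(0)=\int x^kd\sigma,\qquad(\Delta^kT)(0)=\int x^kd\tau.$$
On radial functions, $\Delta=(e^{-t}-1)\partial_t^2-\partial_t$. Hence the derivatives with respect to $t$ are given by
$$S^{(n)}(0)=\int q_n\,d\sigma,\qquad T^{(n)}(0)=\int q_n\,d\tau,$$
where $q_0=1$ and
$$(n+1)q_{n+1}=-xq_n+\sum_{j=2}^n(-1)^j\binom njq_{n+2-j}.$$
Explicitly,
$$q_1=-x,\qquad q_2=\frac{x^2}2,\qquad q_3=\frac{x^2-x^3}6,\qquad q_4=\frac{x^4-4x^3}{24},$$
$$q_5=\frac{-x^5+10x^4-8x^3-4x^2}{120}.$$
Proposition \ref{crossing} now gives $\int q_n\,d\tau=\int r_n\,d\sigma$, where
$$r_n=2(-1)^n\sum_{j=0}^n\binom nj\delta^{n-j}q_j-q_n.$$
Expressing the powers of $x$ in terms of the $q_n$, we find that $\int x^kd\tau=\int R_k\,d\sigma$, where
$$R_0=1,\qquad R_1=-r_1,\qquad R_2=2r_2,\qquad R_3=R_2-6r_3,$$
$$R_4=24r_4+4R_3,\qquad R_5=-120r_5+10R_4-8R_3-4R_2.$$
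The polynomials in the statement are $U_k=R_{k+1}-2\delta R_k$.
\end{proof}

\begin{remark}
The case $k=0$ gives $\int x\,d\tau\le2\delta=m$. Together with \eqref{support}, this recovers \eqref{LY}.
\end{remark}

\section{The main inequality}\label{main}

To combine the identities of Proposition \ref{moments}, we use the polynomial
$$Q(x)=(x-9)^2\bigl(x^2+(8-12\delta)x+34-58\delta\bigr).$$
In expanded form,
\begin{equation}\label{Q}
\begin{split}
Q(x)={}&x^4-(10+12\delta)x^3-(29-158\delta)x^2\\
&+(36+72\delta)x+2754-4698\delta.
\end{split}
\end{equation}
If $\delta\le0.13$, then $8-12\delta\ge6$ and $34-58\delta\ge9$, so
\begin{equation}\label{Qpos}
Q(x)\ge(x-9)^2(x+3)^2\quad\mbox{ for }x\ge0.
\end{equation}

\begin{lemma}\label{key}
Suppose $\delta\le0.13$. Then
$$\int(x-2\delta)Q(x)\,d\tau(x)\le-b,$$
where $b=4\delta^2(1+\delta)(41-110\delta+36\delta^2)>0$.
\end{lemma}

\begin{proof}
We form the combination of the $U_k$ whose coefficients are those of \eqref{Q}. By Proposition \ref{moments}, this gives
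$$\int(x-2\delta)Q\,d\tau=-b-\int x\,(3Q+E)\,d\sigma,$$
where
\begin{align*}
E(x)={}&(36\delta+24\delta^2)x^2+(20-168\delta-1928\delta^2+384\delta^3)x\\
&-256\delta+252\delta^2+2056\delta^3-624\delta^4.
\end{align*}
It is therefore enough to show that $3Q+E\ge0$ on $[0,\infty)$.

Since $20\ge153\delta$ and $1928\delta\le251$, we have
$$E(x)\ge\delta(36x^2-266x-256)\quad\mbox{ for }x\ge0.$$
The right hand side is positive for $x\ge\frac{17}2$, and $Q\ge0$ there. For $0\le x\le\frac{17}2$, the right hand side is at least $-748\delta>-98$. On this interval $(9-x)(x+3)\ge\frac{23}4$, so $3Q>99$ by \eqref{Qpos}.
\end{proof}

\begin{theorem}\label{thm1}
Let $f:C\to\PP^1$ have degree $d\ge1$ and put $m=8\pi d/A$.
\begin{itemize}
\item[(i)] If $m\le0.26$, then $\lambda_1<m-m^2/70$.
\item[(ii)] If $0<\lambda\le\min\{\lambda_1,\frac14\}$, then $m>\lambda+\lambda^2/70$.
\end{itemize}
\end{theorem}

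\begin{proof}
(i) We have $\delta=m/2\le0.13$. The integrand in Lemma \ref{key} is non-negative for $x\ge2\delta$, so $\lambda_1<2\delta$ by \eqref{support}. For $0\le x\le2\delta$, the first three terms of \eqref{Q} have non-positive sum, so
$$0\le Q(x)\le M:=2754-4626\delta+144\delta^2.$$
It follows that $(x-2\delta)Q(x)\ge-(2\delta-\lambda_1)M$ on the support of $\tau$. By Lemma \ref{key},
$$m-\lambda_1\ge\frac bM=m^2\,\frac{41-69\delta-74\delta^2+36\delta^3}{2754-4626\delta+144\delta^2}.$$
The last fraction exceeds $\frac1{70}$ if and only if
$$116-204\delta-5324\delta^2+2520\delta^3>0.$$
This cubic is decreasing on $[0,0.13]$, and its value at $0.13$ is greater than $5$.

(ii) If $m\le0.26$, then (i) gives $m>\lambda+m^2/70>\lambda+\lambda^2/70$. If $m>0.26$, the inequality holds because $\frac14+\frac1{1120}<0.26$.
\end{proof}

\begin{example}
Let $C$ be a curve of gonality $d$ and genus $g\ge8d+1$, with its hyperbolic metric. Here $A=4\pi(g-1)$, so
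$$\lambda_1<\frac{2d}{g-1}-\frac{2d^2}{35(g-1)^2}.$$
In particular, this holds with $d=2$ for every hyperelliptic curve of genus at least $17$.
\end{example}

\section{Modular curves}\label{modular}

\begin{corollary}\label{cor}
Let $C$ be the modular curve defined by a congruence subgroup of index $D$ in $\mathrm{PSL}_2({\mathbb Z})$. Then
\begin{itemize}
\item[(i)] $\gon(C)>D/100.49$;
\item[(ii)] if $\lambda_1=\frac14$, then $\gon(C)>\frac{281}{26880}D>D/95.66$.
\end{itemize}
\end{corollary}

\begin{proof}
We have $A=\pi D/3$, so a pencil of minimal degree has $m=24\gon(C)/D$. For (i), we apply Theorem \ref{thm1}(ii) with $\lambda=975/4096$, as we may by \cite[Appendix 2]{K}. Then
$$\lambda+\lambda^2/70>0.23884>24/100.49.$$
For (ii), we take $\lambda=\frac14$, for which $\lambda+\lambda^2/70=281/1120$.
\end{proof}

\begin{remark}
The proof uses nothing about the level or the reduction of $C$. It applies equally to Shimura curves, and to any other quotients for which a lower bound on $\lambda_1$ is known.
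\end{remark}

\section{Orbifolds of genus $0$}\label{sharp}

We now show that the exponent $2$ in Theorem \ref{thm1} is best possible. The examples are spheres with many evenly distributed elliptic points.

In this section, $\omega$ and $\Delta_0$ are the area form and the non-negative Laplacian of the unit sphere $S^2\subset{\mathbb R}^3$. Gradients and norms refer to the round metric. All implied constants are independent of the large integer $N$, and we put $\varepsilon=N^{-1/2}$.

We need the following theorem of C.~Beltr\'an, U.~Etayo, J.~Marzo and J.~Ortega-Cerd\`a \cite{BEMO}. There exist sets $P=\{p_1,\ldots,p_N\}\subset S^2$ such that, for a suitable constant $c_N>0$,
\begin{equation}\label{points}
\Pi(x):=c_N\prod_{i=1}^N|x-p_i|\ \asymp\ \frac{\operatorname{dist}(x,P)}{\varepsilon}
\end{equation}
uniformly for $x\in S^2$.

Off $P$, we have $\Delta_0\log\Pi=N/2$. Together with \eqref{points}, this has two consequences.
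\begin{itemize}
\item We have $\Pi=O(1)$. Indeed, if $\operatorname{dist}(x,P)=r$, the mean of $\log\Pi$ over the circle of radius $r/2$ about $x$ differs from $\log\Pi(x)$ by a quantity $\asymp Nr^2$. By \eqref{points}, this is bounded, so $r=O(\varepsilon)$.
\item Distinct points of $P$ are at distance $\gg\varepsilon$. Indeed, if $|p_i-p_j|=r<\varepsilon$, Jensen's formula at $p_i$ and \eqref{points} show that the mean of $\log\Pi$ over the circle of radius $\varepsilon$ about $p_i$ is at least $\log(\varepsilon/r)-O(1)$.
\end{itemize}
In particular, on every disc of radius $2\varepsilon$ rescaled to unit size, $1/\Pi$ is bounded in $L^{3/2}$.

Let $Y$ be the hyperbolic orbifold with underlying Riemann surface $S^2$ and an elliptic point of order $2$ at each $p_i$. Its area is $A=4\pi a$, where $a=(N-4)/4$. We write its area form as $a\,e^w\Pi^{-1}\omega$. Then $w$ is continuous, and the curvature equation is
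\begin{equation}\label{curv}
\Delta_0w=2a\bigl(1-e^w/\Pi\bigr)
\end{equation}
in the sense of distributions on $S^2$.

\begin{lemma}\label{w}
We have $w=O(1)$ and, for all $\varphi\in H^1(S^2)$,
$$\|\varphi\nabla w\|\ll\varepsilon^{-1}\|\varphi\|+\|\nabla\varphi\|.$$
\end{lemma}

\begin{proof}
By \eqref{curv}, $w$ is strictly subharmonic where $e^w>\max\Pi$. So $e^w\le\max\Pi=O(1)$. The Laplacian of $w$ is therefore bounded in $L^{3/2}$ on every rescaled disc of radius $2\varepsilon$.

Let $w$ attain its minimum at $x_0$. By Harnack's inequality, $w\le w(x_0)+O(1)$ on the disc of radius $\varepsilon$ about $x_0$. Let $\mathcal G\ge0$ be the Green's function of this disc with pole $x_0$. The mean of $w$ over the boundary is at least $w(x_0)$, so \eqref{curv} gives
$$\int\mathcal G\,e^w\Pi^{-1}\omega\ge\int\mathcal G\,\omega.$$
After rescaling, $\mathcal G$ is bounded in $L^3$. H\"older's inequality now gives $e^{w(x_0)}\gg1$, so $w=O(1)$.

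By elliptic regularity, $\nabla w$ is bounded in $L^6$ on every rescaled disc of radius $\varepsilon$. The stated inequality holds on each such disc by the H\"older and Sobolev inequalities. It follows on $S^2$ by squaring and summing over a covering with bounded overlap.
\end{proof}

\begin{theorem}\label{thm2}
There exist a constant $c$ and cocompact lattices with $C\cong\PP^1$ and arbitrarily large area $A$ such that $\lambda_1\ge m-cm^2$, where $m=8\pi/A$.
\end{theorem}

\begin{proof}
We take the orbifolds just constructed, for which $m=2/a\asymp\varepsilon^2$. For real functions $\varphi,\psi\in H^1(S^2)$, put
$$\beta(\varphi,\psi)=\int\varphi\psi\,(e^w/\Pi-1)\,\omega
=-\frac1{2a}\int\langle\nabla(\varphi\psi),\nabla w\rangle\,\omega.$$
If $\varphi$ and $\psi$ have mean zero with respect to $\omega$, Lemma \ref{w} gives
\begin{equation}\label{beta}
|\beta(\varphi,\psi)|\ll\varepsilon\,\|\nabla\varphi\|\,\|\nabla\psi\|.
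\end{equation}

Write such a function $\varphi$ as $\varphi_1+\varphi_2$, where $\varphi_1$ is a spherical harmonic of degree $1$ and $\varphi_2$ involves only degrees at least $2$. Then
$$\|\varphi\|^2\le\tfrac12\|\nabla\varphi_1\|^2+\tfrac16\|\nabla\varphi_2\|^2.$$
Since $w$ is bounded and $\varphi_1$ lies in a fixed finite-dimensional space,
$$|\beta(\varphi_1,\varphi_1)|=\frac1{2a}\Bigl|\int w\,\Delta_0(\varphi_1^2)\,\omega\Bigr|\ll\varepsilon^2\|\nabla\varphi_1\|^2.$$
For large $N$, we also obtain from \eqref{beta} that
$$|2\beta(\varphi_1,\varphi_2)+\beta(\varphi_2,\varphi_2)|\le O(\varepsilon^2)\|\nabla\varphi_1\|^2+\tfrac13\|\nabla\varphi_2\|^2.$$
Adding these estimates gives
$$\int_Y\varphi^2dA=a\bigl(\|\varphi\|^2+\beta(\varphi,\varphi)\bigr)\le a\bigl(\tfrac12+O(\varepsilon^2)\bigr)\|\nabla\varphi\|^2.$$

Every function of mean zero on $Y$ is obtained from such a $\varphi$ by subtracting its hyperbolic mean, and this can only decrease the left hand side. As the Dirichlet integral is conformally invariant, we conclude that $\lambda_1\ge m(1-O(\varepsilon^2))=m-O(m^2)$.
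\end{proof}

\begin{remark}
Theorems \ref{thm1} and \ref{thm2} together show that, over all lattices and all pencils,
$$\frac1{70}\le\liminf_{m\to0}\frac{m-\lambda_1}{m^2}<\infty.$$
We do not know the value of this limit.
\end{remark}

\end{document}
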